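\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\title[Spherical uniqueness]{A short proof of spherical uniqueness\\ for multiple trigonometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ash and Wang that a multiple trigonometric series is a Fourier series when its upper and lower Abel sums are everywhere finite and have an integrable minorant, and its coefficients obey a mean square growth condition. This theorem contains Bourgain's uniqueness theorem for spherical convergence. The proof uses one category argument, an explicit barrier, and one integration by parts against a logarithmic cutoff. It works in all dimensions at once, and it allows the growth condition to be relaxed from $o(R^2)$ to $O(R^2)$. We also treat countable exceptional sets.
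\end{abstract}

\maketitle

\section{Introduction and summary of results}\label{s:1}

Our subject is the recovery of a multiple trigonometric series from its Abel sum. Let $\T^d=[-\pi,\pi)^d$, and regard functions on $\T^d$ as periodic functions on $\R^d$. A series
\begin{equation}\label{e:series}
\sum_{\xi\in\Z^d}a_\xi e^{i\langle x,\xi\rangle}
\end{equation}
with complex coefficients has the Abel means
\[
u(x,t)=\sum_{\xi\in\Z^d}a_\xi e^{i\langle x,\xi\rangle-|\xi|t},\qquad t>0 .
\]
Its upper and lower Abel sums are
\[
f^*(x)=\limsup_{t\to0^+}u(x,t),\qquad f_*(x)=\liminf_{t\to0^+}u(x,t),
\]
where real and imaginary parts are treated separately. We write $|\xi|\sim R$ for $R/2\le|\xi|<R$.

Some restriction on the coefficients is unavoidable, since $\sum n\sin nx_1$ has Abel sum zero at every point. Shapiro \cite{Sh} proved a uniqueness theorem under the restriction $\sum_{R-1<|\xi|\le R}|a_\xi|=o(R)$. The information that spherical convergence supplies is of a different kind. It is given by the following theorem of Connes \cite{Co}, whose two dimensional case goes back to Cooke \cite{C} and Zygmund \cite{Z}. We quote a special case of the form recorded in \cite[\S1]{AW2}. It is needed only to pass from Abel summability to convergence.

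\begin{theorem}[Connes]\label{t:connes}
If $\sum_{|\xi|=R}a_\xi e^{i\langle x,\xi\rangle}\to0$ as $R\to\infty$ for all $x$ outside a countable set, then $\sum_{|\xi|=R}|a_\xi|^2\to0$.
\end{theorem}

Since $|\xi|^2$ is an integer, this conclusion implies
\begin{equation}\label{e:small}
\sum_{|\xi|\sim R}|a_\xi|^2=o(R^2)\qquad\text{as }R\to\infty .
\end{equation}
The main theorem of Ash and Wang \cite{AW2} is the following statement, with \eqref{e:small} in place of the weaker condition \eqref{e:big}.

\begin{theorem}\label{t:main}
Let $d\ge1$, and suppose that the series \eqref{e:series} has these properties:
\begin{enumerate}
\item[1.] as $R\to\infty$,
\begin{equation}\label{e:big}
\sum_{|\xi|\sim R}|a_\xi|^2=O(R^2);
\end{equation}
\item[2.] $f^*(x)$ and $f_*(x)$ are finite at every $x$;
\item[3.] $\min\{\Re f_*,\Im f_*\}\ge A$ almost everywhere, for some $A\in L^1(\T^d)$.
\end{enumerate}
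Then $f_*\in L^1(\T^d)$, and \eqref{e:series} is the Fourier series of $f_*$.
\end{theorem}

Let $S_R(x)$ be the sum of the terms of \eqref{e:series} with $|\xi|\le R$. If $S_R(x)$ converges off a countable set, then \eqref{e:small} holds by Theorem~\ref{t:connes}. Moreover $u(x,t)=t\int_0^\infty S_R(x)e^{-Rt}\,dR$, so $u(x,t)$ tends to $\lim S_R(x)$ wherever that limit exists. Thus, as in \cite{AW2}, we obtain a theorem with no hypothesis on the coefficients.

\begin{corollary}\label{c:conv}
Suppose that $S_R(x)$ tends to a finite limit $f(x)$ at every $x$, and that $\Re f$ and $\Im f$ have an integrable minorant. Then $f\in L^1(\T^d)$, and \eqref{e:series} is its Fourier series.
\end{corollary}

For $d=1$ the corollary goes back to Cantor and de la Vall\'ee Poussin, and for $d=2$ to Shapiro and Cooke. For $d\ge3$ the case $f\equiv0$ is Bourgain's theorem \cite{B}; see \cite{AW1} and \cite{A} for expositions. The proofs in \cite{B} and \cite{AW2} study the Riemann function $-\sum_{\xi\ne0} a_\xi|\xi|^{-2}e^{i\langle x,\xi\rangle}$ through its generalized Laplacian. Their main task is to establish its continuity or semicontinuity, and this is done with covering estimates for harmonic measure, a density lemma, and a maximal stopping time or balayage argument.

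None of these tools is used below. We truncate the Abel means \emph{before} integrating twice in $t$. What replaces the Riemann function is then nonnegative, compactly supported, and subharmonic off a closed set. An energy inequality shows that it is zero.

Several ingredients have earlier sources. The use of Baire's theorem on a closed set of bad points is traditional in this subject and occurs in \cite{Sh}, \cite{B} and \cite{AW2}. Phragm\'en--Lindel\"of arguments for functions with prescribed radial boundary values go back to Wolf \cite{W}; see also Dahlberg \cite{D}. The idea of comparing each point with a nearest bad point, and controlling the error by a mean square bound, is Bourgain's. Caccioppoli's inequality and logarithmic cutoffs are standard in elliptic theory. Our contribution is to combine these through Lemma~\ref{l:key}.

Sections~\ref{s:2}--\ref{s:4} contain the proof of Theorem~\ref{t:main}. In Section~\ref{s:5} a small addition to it gives the following.

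\begin{theorem}\label{t:count}
Let $d\ge2$ and assume \eqref{e:small}. Then Theorem~\ref{t:main} remains true if condition 2 is required only outside a countable set.
\end{theorem}

Consequently, for $d\ge2$, Corollary~\ref{c:conv} also allows a countable exceptional set. A single exceptional point was treated in \cite{AW2}, and countable sets were shown to be sets of uniqueness in \cite{AW3}. The series $\sum e^{i\langle x,\xi\rangle}$ on $\T^2$ shows that \eqref{e:big} would not suffice in Theorem~\ref{t:count}.

\section{Proof of Theorem~\ref{t:main}}\label{s:2}

The functions $\Re u$ and $\Im u$ are the Abel means of the series with coefficients $(a_\xi+\overline{a_{-\xi}})/2$ and $(a_\xi-\overline{a_{-\xi}})/2i$. Both series satisfy \eqref{e:big}, so we may suppose that $u$ is real. Put $H=\R^d\times(0,\infty)$ and $s^+=\max\{s,0\}$. The letter $C$ denotes constants that may change from line to line.

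By \eqref{e:big}, the series for $u$ converges absolutely and uniformly on $\{t\ge t_0\}$ for each $t_0>0$. So $u$ is harmonic in $H$ and bounded on each such set. Parseval's formula gives
\begin{equation}\label{e:L2}
\|u(\cdot,t)\|_{L^2(\T^d)}\le C\Big(1+\sum_{k\ge1}4^ke^{-2^kt}\Big)^{1/2}\le \frac Ct,\qquad 0<t\le2,
\end{equation}
and condition 2 says that
\begin{equation}\label{e:vert}
\sup_{0<t\le1}|u(x,t)|<\infty\qquad\text{for every }x .
\end{equation}

Besides the elementary properties of harmonic and continuous subharmonic functions, we use two textbook facts.
\begin{itemize}
\item If $0\le\psi\in L^1(\T^d)$, then the Abel means $P\psi(x,t)$ of the Fourier series of $\psi$ are nonnegative and harmonic in $H$. They tend to $\psi$ as $t\to0^+$, almost everywhere and in $L^1$ \cite[Chapter VII]{SW}.
\item (Fatou's theorem.) A nonnegative harmonic function in $H$ has a finite limit as $t\to0^+$ for almost every $x$ \cite[Chapter 7]{ABR}.
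\end{itemize}
The theorem rests on the next lemma, which is proved in Section~\ref{s:3}.

\begin{lemma}\label{l:max}
Let $u$ be as above. Let $v$ be continuous and subharmonic in $H$ and periodic in $x$. If $0\le v\le|u|$, and $v(x,t)\to0$ as $t\to0^+$ for almost every $x$, then $v\equiv0$.
\end{lemma}

To deduce the theorem, first take $v=(-u-P|A|)^+$. This function is subharmonic and is at most $|u|$, and it tends to zero almost everywhere by condition 3. Hence $u+P|A|\ge0$. By Fatou's theorem, $u(x,t)\to f_*(x)$ almost everywhere. The integral of $u+P|A|$ over $\T^d$ does not depend on $t$, so Fatou's lemma shows that $f_*\in L^1(\T^d)$.

Now take $v=(u-P|f_*|)^+$. The lemma applies again, and we have
\[
-P|A|\le u\le P|f_*| .
\]
Both bounds converge in $L^1$ as $t\to0^+$. By uniform integrability, $u(\cdot,t)\to f_*$ in $L^1(\T^d)$. The Fourier coefficients of $f_*$ are therefore $\lim_{t\to0^+}a_\xi e^{-|\xi|t}=a_\xi$. \qed

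\section{Proof of Lemma~\ref{l:max}}\label{s:3}

Here is the plan. The lemma is easy when $v$ is bounded. Otherwise we subtract a barrier from $v$ near a boundary point where it is unbounded, and obtain a nonzero subharmonic function $w$ of bounded support. If the point is chosen by Baire's theorem, $w$ vanishes on all vertical lines over the bad set, and a gradient estimate makes it small near those lines. The following lemma, proved in Section~\ref{s:4}, says that no such $w$ exists.

\begin{lemma}\label{l:key}
Let $B\subset\R^d$ be an open ball, let $K\subset\overline B$ be compact and nonempty, and put $\delta(x)=\operatorname{dist}(x,K)$. Let $w\ge0$ be continuous and subharmonic in $H$ and zero outside $B\times(0,1)$. Assume that $w$ is bounded on $Q\times(0,1)$ for each compact $Q\subset\R^d\setminus K$, and that $w(x,t)\to0$ as $t\to0^+$ for almost every $x$.
\begin{enumerate}
\item[(i)] The function
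\[
V(x)=\int_0^1t\,w(x,t)\,dt
\]
is continuous and subharmonic in $\R^d\setminus K$.
\item[(ii)] Suppose also that there is a measurable $g\ge0$ such that, for $x\in B$ and $0<t<1$,
\begin{equation}\label{e:key}
t\,w(x,t)\le\min\{t,\delta(x)\}\,g(x,t),\qquad \|g(\cdot,t)\|_{L^2(B)}\le C/t .
\end{equation}
Then $w\equiv0$.
\end{enumerate}
\end{lemma}

\noindent\emph{Step 1: the bad set.} Let $Z$ be the set of $x\in\R^d$ such that $v$ is unbounded on $U\times(0,1]$ for every neighborhood $U$ of $x$. This set is closed.

Suppose that $Z$ is empty. Then $v$ is bounded, by compactness of the torus. So $I(t)=\int_{\T^d}v(x,t)\,dx$ is bounded on $(0,\infty)$, and $I(0^+)=0$ by dominated convergence. Since $v$ is subharmonic and periodic, $I$ is convex. A bounded convex function on $(0,\infty)$ is nonincreasing, so $I\equiv0$ and $v\equiv0$. It remains to derive a contradiction from $Z\ne\emptyset$.

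\medskip
\noindent\emph{Step 2: interior estimates.} For $0<t\le1$ put
\[
g(x,t)=c\,t^{-d-1}\int_{t/2}^{3t/2}\int_{|y|<2t}|u(x+y,s)|\,dy\,ds .
\]
If $|z-x|\le t$, this integral includes the values of $|u|$ on the ball in $\R^{d+1}$ with center $(z,t)$ and radius $t/2$. For a suitable $c=c(d)$, the mean value property and the interior gradient estimate give $|u(z,t)|+t|\nabla u(z,t)|\le g(x,t)$. Hence
\begin{equation}\label{e:grad}
|u(x,t)|\le g(x,t),\qquad |u(x,t)-u(z,t)|\le\frac{|x-z|}{t}\,g(x,t)\quad\text{if }|x-z|\le t .
\end{equation}
From \eqref{e:L2}, by the inequalities of Minkowski and Cauchy--Schwarz respectively,
\begin{equation}\label{e:g}
\|g(\cdot,t)\|_{L^2(\T^d)}\le C/t,\qquad g(x,t)\le C_0\,t^{-m},\quad\text{where } m=1+d/2 .
\end{equation}

\medskip
\noindent\emph{Step 3: localization.} Let $B$ be any open ball of radius $r<1$ centered at a point of $Z$, and put $K=Z\cap\overline B$. Translate so that the center is $0$. The function $\rho(x)=r^2-|x|^2$ satisfies $0<\rho<1$ in $B$, and for $k>0$
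\[
\Delta_x\rho^{-k}=\big(2dk\rho+4k(k+1)|x|^2\big)\rho^{-k-2}\ge0 .
\]
Define $\lambda>1$ by $\lambda^2=2dm+4m(m+1)$, and let
\[
\Phi(x,t)=2\rho^{-m}-\lambda^2t^2\rho^{-m-2},\qquad D=\{(x,t):x\in B,\ 0<\lambda t<\rho(x)\}.
\]
Then $D\subset B\times(0,1)$, and in $D$ we have
\[
\Delta\Phi\le2\Delta_x\rho^{-m}-2\lambda^2\rho^{-m-2}\le0,\qquad 1\le\Phi\le2\rho^{-m}.
\]
Given any $M>C_0\lambda^m$, define
\[
w=(v-M\Phi)^+\ \text{ in }D,\qquad w=0\ \text{ in }H\setminus D .
\]
At a point of $H\cap\partial D$ we have $\lambda t=\rho(x)$, so $M\Phi=M(\lambda t)^{-m}>v$ by \eqref{e:grad} and \eqref{e:g}. Thus $w$ vanishes near each such point, and so it is continuous and subharmonic in $H$. Also
\begin{equation}\label{e:w}
0\le w\le(v-M)^+\le(|u|-M)^+ .
\end{equation}
In particular $w(x,t)\to0$ almost everywhere. A point outside $K$ lies outside $Z$ or outside $\overline B$, and in either case $w$ is bounded over a neighborhood of it. So $w$ meets the standing assumptions of Lemma~\ref{l:key}.

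Finally, $w\not\equiv0$. For otherwise $v\le2M\rho^{-m}$ in $D$. Then $v$ is bounded for $|x|\le r/2$ and small $t$, hence by continuity for $|x|\le r/2$ and $0<t\le1$. This contradicts $0\in Z$.

\medskip
\noindent\emph{Step 4: the choice of the ball.} By \eqref{e:vert}, $Z$ is the union of the closed sets
\[
Z_N=\{x\in Z:|u(x,t)|\le N\text{ for }0<t\le1\},\qquad N=1,2,\dots .
\]
By Baire's theorem, the ball in Step 3 can be chosen so that $K\subset Z_N$ for some $N$. Construct $w$ with $M\ge N$, and let $0<t<1$. If $\delta(x)\le t$, let $z$ be a point of $K$ nearest to $x$. Since $|u(z,t)|\le M$, \eqref{e:w} and \eqref{e:grad} give
\[
w(x,t)\le|u(x,t)-u(z,t)|\le\frac{\delta(x)}{t}\,g(x,t).
\]
If $\delta(x)>t$, we use $w\le|u|\le g$. Together with \eqref{e:g}, these bounds prove \eqref{e:key}. Lemma~\ref{l:key} now gives $w\equiv0$, contrary to Step 3. \qed

\section{Proof of Lemma~\ref{l:key}}\label{s:4}

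\noindent\emph{Part} (i). Continuity follows from dominated convergence. Fix a nonnegative $\varphi\in C_c^\infty(\R^d\setminus K)$, and put
\[
p(t)=\int w(x,t)\varphi(x)\,dx,\qquad q(t)=\int w(x,t)\Delta\varphi(x)\,dx .
\]
These functions are bounded and continuous on $(0,\infty)$ and vanish for $t\ge1$. By dominated convergence, $p(0^+)=0$. Since $w$ is subharmonic, $p''+q\ge0$ in the sense of distributions. Hence
\[
J(t)=p(t)+\int_t^\infty(s-t)q(s)\,ds
\]
is convex. It vanishes for $t\ge1$, so it is nonnegative. Therefore
\[
\int V\Delta\varphi\,dx=\int_0^1s\,q(s)\,ds=J(0^+)\ge0,
\]
which proves (i).

\medskip
\noindent\emph{Part} (ii). Here $\|\cdot\|$ is the norm of $L^2(\R^d)$. We claim that
\begin{equation}\label{e:cacc}
\|\eta V\|\le C\,\|V\nabla\eta\|
\end{equation}
for every Lipschitz function $\eta$ that vanishes near $K$, with $C$ depending only on $B$. Let $V_\tau$ be a standard mollification of $V$ at a small scale $\tau$. Near the support of $\eta$ it is smooth, nonnegative and subharmonic, and it vanishes outside a fixed ball. Integration by parts gives Caccioppoli's inequality:
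\[
\int|\nabla(\eta V_\tau)|^2=\int V_\tau^2|\nabla\eta|^2-\int\eta^2V_\tau\Delta V_\tau\le\int V_\tau^2|\nabla\eta|^2 .
\]
Poincar\'e's inequality for the compactly supported function $\eta V_\tau$ now gives \eqref{e:cacc} for $V_\tau$. As $\tau\to0$, $V_\tau\to V$ uniformly on the support of $\eta$, and the claim follows.

Next let $0<\varepsilon<1$. If $x\in B$ and $\delta(x)>\varepsilon$, then by \eqref{e:key}
\[
\frac{V(x)}{\delta(x)}\le\int_0^1\min\{t/\varepsilon,1\}\,g(x,t)\,dt .
\]
Since $V=0$ outside $B$, Minkowski's inequality yields
\begin{equation}\label{e:log}
\|V/\delta\|_{L^2(\{\delta>\varepsilon\})}\le C\int_0^1\min\{t/\varepsilon,1\}\,\frac{dt}t=C\Big(1+\log\frac1\varepsilon\Big).
\end{equation}

This is exactly the growth that a logarithmic cutoff can absorb. For $j\ge1$ put $\varepsilon_j=\exp(-2^j)$ and
\[
\eta_j=\begin{cases}0&\text{where }\delta\le\varepsilon_{j+1},\\
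2+2^{-j}\log\delta&\text{where }\varepsilon_{j+1}<\delta<\varepsilon_j,\\
1&\text{where }\delta\ge\varepsilon_j .\end{cases}
\]
Then $\eta_j$ is Lipschitz. Almost everywhere, $|\nabla\eta_j|\le2^{-j}/\delta$ in the shell $\{\varepsilon_{j+1}<\delta<\varepsilon_j\}$, and $\nabla\eta_j=0$ outside it. By \eqref{e:log},
\[
\|V\nabla\eta_j\|\le C\,2^{-j}(1+2^{j+1})\le3C .
\]
The shells are disjoint, so \eqref{e:cacc} applied to $\overline\eta_n=(\eta_1+\dots+\eta_n)/n$ gives
\[
\|\overline\eta_nV\|^2\le\frac{C}{n^2}\sum_{j=1}^n\|V\nabla\eta_j\|^2\le\frac Cn .
\]
Since $\overline\eta_n\to1$ at every point outside $K$, Fatou's lemma and the continuity of $V$ show that $V=0$ there. Hence $w(x,t)=0$ for $x\notin K$. For $x\in K$ the same is immediate from \eqref{e:key}. This completes the proof of the lemma, and of Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:count}}\label{s:5}

Condition \eqref{e:vert} was used only in Step 4 of Section~\ref{s:3}. Now $Z$ is the union of the sets $Z_N$ and countably many points. By Baire's theorem, either Step 4 applies unchanged, or $Z$ has an isolated point. In the second case carry out Step 3 with $K=\{0\}$. We obtain $w\not\equiv0$ with $w\le|u|$. By Lemma~\ref{l:key}(i), the corresponding $V$ is continuous and subharmonic in $\R^d\setminus\{0\}$, and it vanishes for $|x|\ge r$. It is enough to show that $V=0$.

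Under \eqref{e:small}, the proofs of \eqref{e:L2} and \eqref{e:g} give a bounded function $\sigma$ on $(0,1]$, with $\sigma(0^+)=0$, such that
\[
\|u(\cdot,t)\|_{L^2(\T^d)}\le\sigma(t)/t,\qquad |u(x,t)|\le\sigma(t)\,t^{-1-d/2}.
\]
Let $0<s=|x|<1$. The average of $t|u(\cdot,t)|$ over the ball $B(x,s/2)$ is at most $C\sigma(t)\max\{s,t\}^{-d/2}$. For $t<s$ this follows from the first bound and the Cauchy--Schwarz inequality, and for $t\ge s$ from the second bound. As $V(x)$ is at most its average over this ball and $d\ge2$,
\[
V(x)\le Cs^{1-d/2}\int_0^1\frac{\sigma(t)\,dt}{\max\{s,t\}}=o\Big(s^{1-d/2}\log\frac1s\Big)\qquad\text{as }s\to0 .
\]
Thus $V=o(\Gamma)$ at the origin, where $\Gamma(x)=\log(1/|x|)$ if $d=2$ and $\Gamma(x)=|x|^{2-d}$ if $d\ge3$. For each $\varepsilon>0$, the function $V-\varepsilon\Gamma$ is subharmonic in $0<|x|<1$, and it is nonpositive near $0$ and on $|x|=1$. The maximum principle gives $V\le\varepsilon\Gamma$ in $0<|x|<1$. So $V=0$ off the origin, and $w\equiv0$ by continuity. This contradiction completes the proof. \qed

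\begin{thebibliography}{AW3}

\bibitem[A]{A} J. M. Ash, Uniqueness for spherically convergent multiple trigonometric series, in \emph{Handbook of Analytic-Computational Methods in Applied Mathematics}, Chapman \& Hall/CRC, Boca Raton, 2000.

\bibitem[AW1]{AW1} J. M. Ash and G. Wang, A survey of uniqueness questions in multiple trigonometric series, \emph{Contemp. Math.} \textbf{208} (1997), 35--71.

\bibitem[AW2]{AW2} J. M. Ash and G. Wang, Some spherical uniqueness theorems for multiple trigonometric series, \emph{Ann. of Math.} \textbf{151} (2000), 1--33.

\bibitem[AW3]{AW3} J. M. Ash and G. Wang, Sets of uniqueness for spherically convergent multiple trigonometric series, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 4769--4788.

\bibitem[ABR]{ABR} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer, New York, 2001.

\bibitem[B]{B} J. Bourgain, Spherical summation and uniqueness of multiple trigonometric series, \emph{Internat. Math. Res. Notices} (1996), no.~3, 93--107.

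\bibitem[Co]{Co} B. Connes, Sur les coefficients des s\'eries trigonom\'etriques convergentes sph\'eriquement, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{283} (1976), 159--161.

\bibitem[C]{C} R. Cooke, A Cantor--Lebesgue theorem in two dimensions, \emph{Proc. Amer. Math. Soc.} \textbf{30} (1971), 547--550.

\bibitem[D]{D} B. E. J. Dahlberg, On the radial boundary values of subharmonic functions, \emph{Math. Scand.} \textbf{40} (1977), 301--317.

\bibitem[Sh]{Sh} V. L. Shapiro, Uniqueness of multiple trigonometric series, \emph{Ann. of Math.} \textbf{66} (1957), 467--480.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, Princeton, 1971.

\bibitem[W]{W} F. Wolf, The Poisson integral. A study in the uniqueness of harmonic functions, \emph{Acta Math.} \textbf{74} (1941), 65--100.

\bibitem[Z]{Z} A. Zygmund, A Cantor--Lebesgue theorem for double trigonometric series, \emph{Studia Math.} \textbf{43} (1972), 173--178.

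\end{thebibliography}

\end{document}
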